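\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CG}{CG}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Tr}{Tr}

\title{Conjugacy Growth in Nilpotent Groups and Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finitely generated group $G$, the conjugacy growth $\CG_G(r)$ counts the conjugacy classes that contain an element of word norm at most $r$. For nilpotent groups this function is polynomially bounded. Its asymptotics have been determined in few cases, and it was unclear how much of the Bass--Guivarc'h theorem on word growth carries over to it.

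We show that the degree of the conjugacy growth of a nilpotent group is not a quasi-isometry invariant and need not be an integer. To a projective variety over $\Q$ we attach a two-step nilpotent group whose degree records whether the variety has a rational point. This yields pairs of lattices in one nilpotent Lie group, with isomorphic profinite completions, whose degrees are arbitrarily far apart. Among four-step nilpotent groups, every rational number occurs as a degree modulo $1$.
\end{abstract}

\section{Introduction}

The \emph{conjugacy growth} $\CG_G(r)$ of a finitely generated group $G$ is the number of conjugacy classes meeting the ball of radius $r$ in a word metric. Up to the equivalence $\approx$ recalled in Section \ref{sec_cg}, it does not depend on the generating set. Babenko \cite{babenko} studied it in order to count closed geodesics. It is exponential for finitely generated solvable groups \cite{bc} and linear groups \cite{bclm} that are not virtually nilpotent. For general groups it is not even a commensurability invariant \cite{ho}.

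This leaves the nilpotent groups, for which Guba and Sapir \cite{gs} asked for precise estimates. The Heisenberg group has conjugacy growth $r^2\log r$, see \cite{babenko,gs}. Evetts \cite{evetts} treated all two-step nilpotent groups with infinite cyclic commutator subgroup and studied the behaviour of their asymptotics under commensurability. Recently, Vandeputte \cite{vandeputte} obtained finer estimates for the higher Heisenberg groups and showed that their conjugacy growth series are never algebraic. In all of these cases the \emph{degree}
\[
\deg\CG_G=\limsup_{r\to\infty}\frac{\log \CG_G(r)}{\log r}
\]
is an integer that can be read off from the real Mal'cev completion. For word growth the same holds in every nilpotent group, by the theorem of Bass and Guivarc'h \cite{bass,guivarch}. To our knowledge, both halves of the analogous statement were open.

\begin{ques}\label{q_qi}
Is the conjugacy growth, or at least its degree, a quasi-isometry invariant among finitely generated nilpotent groups?
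\end{ques}

\begin{ques}\label{q_int}
Is the degree of the conjugacy growth of a finitely generated nilpotent group always an integer?
\end{ques}

We answer both questions negatively. The first answer persists if one also fixes all finite quotients.

\begin{thm}\label{thm_qi}
For every $d>0$ there are finitely generated torsion-free two-step nilpotent groups $G_1$ and $G_2$ which are cocompact lattices in the same simply connected Lie group, have isomorphic profinite completions, and satisfy $\deg\CG_{G_1}\geq \deg\CG_{G_2}+d$.
\end{thm}

\begin{thm}\label{thm_frac}
For every $\alpha\in\Q$ and every sufficiently large integer $d$ there is a finitely generated torsion-free four-step nilpotent group $G$ with $\CG_G(r)\approx r^{d+\alpha}$.
\end{thm}

Both theorems come from one construction, which shows that the degree is an arithmetic quantity.

\begin{thm}\label{thm_variety}
Let $X\subset\mathbb{P}^{N-1}$, with $N\geq2$, be given by quadratic equations over $\Q$, and let $\tau>N$ be an integer. From these data one can compute an integer $D$ and a finitely generated torsion-free two-step nilpotent group $G_X$ with the following properties.
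\begin{enumerate}[(i)]
\item If $X(\Q)\neq\emptyset$, then $\CG_{G_X}(r)\approx r^{D+2\tau}$.
\item If $X(\Q)=\emptyset$, then $r^D\preceq \CG_{G_X}(r)\preceq r^{D+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{thm}

Every projective variety is cut out by quadrics after a Veronese embedding. An algorithm that computes the degree for two-step nilpotent groups, even up to a bounded additive error, would therefore decide whether a projective variety over $\Q$ has a rational point.

Our approach is taken from the work of Der\'e and Matthys \cite{dm} on residual finiteness growth. They reduce an asymptotic invariant of a two-step nilpotent group to the ranks and minors of its commutator form. By Galois descent, they also produce forms whose rank drops over a number field but at no rational point. Their upper bound does not see the difference, because the points of low rank reappear modulo a positive proportion of the primes. We apply the same two ideas to conjugacy growth, where only rational points can be used. The difficulty is that the rank always drops most at the origin, so that the contribution of a variety is easily hidden by that of linear subspaces. The commutator form in Definition \ref{df_GX} is designed to prevent this.

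The closest related result that we know concerns a different invariant. Der\'e and Vandermeersch \cite{dv} use Diophantine constructions to study conjugator length in nilpotent groups, and show that it need not be determined by the real Lie algebra.

The paper is organised as follows. Section \ref{sec_prel} expresses the conjugacy growth of a two-step nilpotent group as a sum of covolumes. Section \ref{sec_upper} introduces the groups $G_X$ and bounds this sum from above. Section \ref{sec_lower} gives the lower bound and proves Theorem \ref{thm_variety}. Theorem \ref{thm_qi} is deduced in Section \ref{sec_forms} and Theorem \ref{thm_frac} in Section \ref{sec_four}.

\section{Preliminaries}\label{sec_prel}

\subsection{Conjugacy Growth}\label{sec_cg}

We write $f\preceq g$ if there is a $C>0$ with $f(r)\leq Cg(Cr)$ for all large $r$, and $f\approx g$ if $f\preceq g\preceq f$. The symbols $\ll$ and $\asymp$ denote inequality and equality up to positive constant factors. These constants may depend on the groups under consideration and on $\eps$. The Euclidean norm of a vector or a matrix is written $|\cdot|$, and $M_{a\times b}$ is the group of integral $a\times b$ matrices.

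\begin{df}
Let $G$ be a group with a fixed finite generating set, let $B_G(r)$ be its ball of radius $r$, and let $H\leq G$. Then $\CG_{H,G}(r)$ is the number of conjugacy classes of the group $H$ that meet $B_G(r)$. The \emph{conjugacy growth} of $G$ is $\CG_G=\CG_{G,G}$.
\end{df}

A change of generators replaces these functions by equivalent ones. Moreover, $\CG_{G\times G'}\approx\CG_G\cdot\CG_{G'}$.

\subsection{Lattices and Heights}

The covolume of a discrete subgroup $L$ of a Euclidean space is measured in its real span, and $\covol(0)=1$. We use the following standard estimate. If $L$ has rank $\rho$ and contains $\rho$ independent vectors of norm $\ll T$, then
\begin{equation}\label{eq_count}
\#\{z\in L\mid |z|\leq T\}\asymp \frac{T^\rho}{\covol(L)} .
\end{equation}
In particular, the right-hand side is then $\gg1$.

The \emph{height} of a subspace $U\subset\Q^\kappa$ is $H(U)=\covol(U\cap\Z^\kappa)$. It satisfies $H(U^\perp)=H(U)$. The only deeper result that we need is the following.

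\begin{thm}\label{thm_flags}
Let $j\geq1$ and $i\geq0$ with $i+j<\kappa$. The series
\[
\sum_{U\perp U'}H(U)^{-s}H(U')^{-s'},
\]
taken over pairs of orthogonal subspaces of $\Q^\kappa$ with $\dim U=j$ and $\dim U'=i$, converges whenever $s>\kappa-i$ and $s'>\kappa-j$.
\end{thm}

This series is the height zeta function of the variety of flags $U\subset U'^\perp$, and the statement is Godement's convergence criterion for Eisenstein series, see \cite[Section 2]{fmt}. The case $i=0$ follows from \cite{schmidt}.

\subsection{Description of Two-Step Nilpotent Groups}

We use the description from \cite{dm}. Let $\varphi:\Z^m\times\Z^m\to\Z^n$ be an alternating bilinear map whose values generate a subgroup of finite index. Choose a bilinear map $\beta:\Z^m\times\Z^m\to\Z^n$ with $\beta(v,v')-\beta(v',v)=\varphi(v,v')$. The group $G_\varphi$ is the set $\Z^m\times\Z^n$ with the product
\begin{equation}\label{eq_law}
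(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')).
\end{equation}
It is a cocompact lattice in the simply connected Lie group whose Lie algebra is $\R^m\times\R^n$ with bracket $\varphi$. Up to multiplying $r$ by a constant, its ball of radius $r$ is the set given by $|v|\leq r$ and $|z|\leq r^2$, see \cite{bass,guivarch}.

\begin{nota}
For $v\in\Z^m$ we put $L_v=\varphi(v,\Z^m)$ and denote its rank by $\rho(v)$. We write $\nu(v,R)$ for the number of cosets of $L_v$ in $\Z^n$ that contain a vector of norm at most $R^2$.
\end{nota}

The conjugacy class of $(v,z)$ is $\{v\}\times(z+L_v)$. Hence
\begin{equation}\label{eq_CG}
\CG_{G_\varphi}(r)\approx\sum_{|v|\leq r}\nu(v,r).
\end{equation}

\begin{lemma}\label{lem_nu}
If $R\geq1$ and $|v|\leq 2R$, then
\begin{enumerate}[(i)]
\item $\nu(v,R)\asymp R^{2(n-\rho(v))}\covol(L_v)$;
\item $\nu(v,R)\ll R^{2n-m}\cdot\#\{v'\in\Z^m\mid |v'|\leq R,\ \varphi(v,v')=0\}$.
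\end{enumerate}
\end{lemma}

\begin{proof}
For a subgroup $L$ of $\Z^n$ or $\Z^m$, let $L[T]$ be its number of elements of norm at most $T$. A ball of radius $CT$ is covered by boundedly many balls of radius $T/2$, so $L[CT]\ll L[T]$ for each fixed $C$.

A coset of $L_v$ that meets the ball of radius $R^2$ has at most $L_v[2R^2]$ points in that ball. It has at least $L_v[R^2]$ points in the ball of radius $2R^2$. Therefore
\[
\nu(v,R)\asymp R^{2n}/L_v[R^2].
\]
Since $L_v$ is generated by vectors of norm $\ll R$, part (i) follows from \eqref{eq_count}.

For (ii), let $K$ be the kernel of $\varphi(v,\cdot)$. This map sends the $\asymp R^m$ vectors of norm at most $R$ to elements of $L_v$ of norm $\ll R^2$, with fibres of size at most $K[2R]$. Thus $L_v[R^2]\gg R^m/K[R]$.
\end{proof}

\begin{ex}
Let $\cO=\Z[\sqrt2]$ and let $G$ be the Heisenberg group over $\cO$. For $0\neq v\in\cO^2$, the group $L_v$ is the ideal generated by the two entries of $v$, so $\nu(v,r)$ is comparable to the norm of this ideal. Every ideal of norm $a$ has a generator whose two real embeddings both have size $\asymp\sqrt a$. It therefore arises from $\ll r^4/a^2$ vectors with $|v|\leq r$, and from none unless $a\ll r^2$. The first bound is sharp when $a/r^2$ is small. Summing over the ideals, and adding $\nu(0,r)\asymp r^4$, gives $\CG_G(r)\approx r^4\log r$.

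The square of the integral Heisenberg group is a lattice in the same Lie group and has conjugacy growth $r^4\log^2r$. So the Galois twists of \cite{dm} already change the conjugacy growth, although they leave its degree unchanged in this example.
\end{ex}

\begin{lemma}\label{lem_profinite}
If $\varphi$ and $\varphi'$ differ by a change of bases of $\Z_p^m$ and $\Z_p^n$ for every prime $p$, then $G_\varphi$ and $G_{\varphi'}$ have isomorphic profinite completions. Here $\Z_p$ denotes the ring of $p$-adic integers.
\end{lemma}

\begin{proof}
The profinite completion is the product of the groups $\Z_p^m\times\Z_p^n$ with the law \eqref{eq_law}. After the change of bases, the two laws are given by maps $\beta$ and $\beta'$ whose difference $\gamma=\beta-\beta'$ is symmetric. Put
\[
q(v)=\sum_{i<j}v_iv_j\,\gamma(e_i,e_j)+\sum_i\binom{v_i}{2}\gamma(e_i,e_i),
\]
where the $e_i$ are the standard basis vectors. Then $q(v+v')-q(v)-q(v')=\gamma(v,v')$, so $(v,z)\mapsto(v,z-q(v))$ is an isomorphism.
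\end{proof}

\section{Proof of the Upper Bound}\label{sec_upper}

Fix $N\geq2$ and symmetric bilinear forms $b_1,\dots,b_l$ on $\Z^N$. Let $X\subset\mathbb{P}^{N-1}$ be given by the equations $b_h(x,x)=0$. We represent points of $X(\Q)$ by primitive integral column vectors. We also fix $\tau>N$ and put $\kappa=2\tau$.

\subsection{Centralisers}

\begin{df}\label{df_GX}
For matrices $A,A'\in M_{N\times\kappa}$ with columns $a_i$ and $a_i'$, let $\psi(A,A')$ be the list of all
\[
a_i\wedge a'_j+a_j\wedge a'_i\quad(i\leq j),\qquad\qquad b_h(a_i,a'_j)-b_h(a_j,a'_i)\quad(i<j,\ 1\leq h\leq l).
\]
On $M_{N\times\kappa}\oplus M_{\kappa\times\tau}\cong\Z^m$, where $m=\kappa N+\kappa\tau$, define the alternating map
\[
\varphi\big((A,Y),(A',Y')\big)=\big(\psi(A,A'),\ AY'-A'Y\big).
\]
As its target we take the group generated by its values, which has some rank $n$. We put
\[
G_X=G_\varphi\qquad\text{and}\qquad D=2n+\kappa\tau-\kappa N.
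\]
A matrix $A$ is called \emph{special} if $A=x\xi^T$ with $x\in X(\Q)$ and $0\neq\xi\in\Z^\kappa$.
\end{df}

The map $\psi$ gives special matrices a large centraliser. The term $AY'-A'Y$ imposes a cost that grows with the rank of $A$, and this keeps the far more numerous matrices of higher rank from dominating.

\begin{ex}\label{ex_small}
Take $N=2$, $\tau=3$ and a single non-zero quadratic form. Then $m=30$, $n=21+15+6=42$ and $D=90$. For the equation $x_1^2=2x_2^2$ there are no special matrices. For $x_1^2=x_2^2$ they lie in two subgroups of rank $6$.
\end{ex}

\begin{lemma}\label{lem_centraliser}
Let $A,A'\in M_{N\times\kappa}$.
\begin{enumerate}[(i)]
\item If $A=x\xi^T$ is special, then $\psi(A,A')=0$ if and only if $A'=x\xi'^T$ for some $\xi'\in\Z^\kappa$.
\item If $A$ is not special and $\psi(A,A')=0$, then $A$ and $A'$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
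The case $A=0$ is trivial. Suppose that $A=x\xi^T\neq0$ with $x$ primitive, and that $\psi(A,A')=0$. The first family of equations reads $x\wedge(\xi_ia'_j+\xi_ja'_i)=0$. Choose $i$ with $\xi_i\neq0$. Taking $j=i$ shows that $a'_i\in\Z x$, and then $a'_j\in\Z x$ for all $j$. Hence $A'=x\xi'^T$.

For $A'$ of this form, the first family vanishes and the second consists of the numbers $b_h(x,x)(\xi_i\xi'_j-\xi_j\xi'_i)$. They all vanish if and only if $x\in X(\Q)$ or $\xi'$ is proportional to $\xi$. This settles the case of rank one.

Now let $A$ have rank at least two. The first family of equations gives $A\eta\wedge A'\eta=0$ for all $\eta\in\Q^\kappa$. So $A'\eta=\lambda(\eta)A\eta$ whenever $A\eta\neq0$. If $A\eta$ and $A\eta'$ are independent, comparison with $\eta+\eta'$ gives $\lambda(\eta)=\lambda(\eta')$. Any two non-zero vectors in the image of $A$ are both independent of some third one, so $\lambda$ is constant. Thus $A'=\lambda A$ outside $\ker A$, and therefore everywhere.
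\end{proof}

For special matrices we determine the covolume of $L_v$.

\begin{lemma}\label{lem_covol}
Let $v=(A,Y)$, where $A=x\xi^T$ is special and $|A|,|Y|\leq R$. Let $\iota(\xi,Y)$ be the index in $\Z^\tau$ of the subgroup generated by $\gcd(\xi)\Z^\tau$ and the rows of $Y$. Then $\rho(v)=\kappa(N-1)+\tau$ and
\[
|A|^{\kappa(N-1)}\ \ll\ \frac{|x|^{\tau}\covol(L_v)}{\iota(\xi,Y)}\ \ll\ (|A|R)^{\tau(N-1)}.
\]
Moreover, $\sum_{|Y|\leq R}\iota(\xi,Y)\ll R^{\kappa\tau}$.
\end{lemma}

\begin{proof}
Let $E$ be the real subspace $\{(0,x\eta^T)\mid\eta\in\R^\tau\}$. By Lemma \ref{lem_centraliser}(i), the group $L_v\cap E$ consists of the elements $(0,x(\xi^TY'-\xi'^TY))$ with $Y'$ and $\xi'$ integral. It has rank $\tau$ and covolume $|x|^\tau\iota(\xi,Y)$.

Next we project $L_v$ orthogonally to $E^\perp$. The matrix $Y'$ does not contribute to this projection, and neither do the components of the columns of $A'$ along $x$. The orthogonal projection of $\Z^N$ to $x^\perp$ is a lattice $\Lambda$ of covolume $|x|^{-1}$. The projection of $L_v$ is thus the image of $\Lambda^\kappa$ under the linear map
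\[
T:(x^\perp)^\kappa\to E^\perp:\ A'\mapsto(\psi(A,A'),-A'Y).
\]
On $(x^\perp)^\kappa$ we have $|x\wedge(\xi_ia'_j+\xi_ja'_i)|=|x|\,|\xi_ia'_j+\xi_ja'_i|$. Choose $i$ with $|\xi_i|$ maximal and use first $j=i$, then all other $j$. This gives $|TA'|\gg|x||\xi||A'|=|A||A'|$. So $T$ is injective, and its $\kappa(N-1)$ singular values are $\gg|A|$ and $\ll R$.

On the subspace where $A'Y=0$ we have $|TA'|\ll|A||A'|$. This subspace has dimension at least $(\kappa-\tau)(N-1)=\tau(N-1)$, so at least half of the singular values are $\ll|A|$. If $J$ is the product of the singular values, then
\[
\covol(L_v)=|x|^\tau\iota(\xi,Y)\cdot|x|^{-\kappa}J=|x|^{-\tau}\iota(\xi,Y)J.
\]
The first two claims follow.

For the last claim put $g=\gcd(\xi)\leq R$. By duality, $\iota(\xi,Y)$ is the number of $\eta\in(\Z/g\Z)^\tau$ with $Y\eta=0$. There are at most $d^\tau$ elements $\eta$ of order $d$. For such an $\eta$, the condition puts each of the $\kappa$ rows of $Y$ in a subgroup of $\Z^\tau$ of index $d\leq R$. By \eqref{eq_count}, this leaves $\ll R^{\kappa\tau}d^{-\kappa}$ matrices $Y$. Since $\sum_d d^{\tau-\kappa}$ converges, we are done.
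\end{proof}

\subsection{Proof of the Upper Bound}

In Section \ref{sec_four} some rows of $A$ will be confined to a smaller range than the others. We allow for this from the start.

\begin{nota}
Fix $0\leq p<N$. We write $A^\flat$ for the first $p$ rows of $A$, and $x^\flat$ for the first $p$ entries of $x$. For $1\leq S\leq R$ we put
\[
\cC(R,S)=\sum_{|A|,|Y|\leq R,\ |A^\flat|\leq S}\nu\big((A,Y),R\big)\qquad\text{and}\qquad t(x)=\min\left\{1,\frac{S|x|}{R|x^\flat|}\right\},
\]
where $t(x)=1$ if $x^\flat=0$.
\end{nota}

A special matrix $x\xi^T$ occurs in $\cC(R,S)$ exactly when $|\xi|\leq t(x)R/|x|$. The aim of this subsection is the following estimate.

\begin{prop}\label{prop_upper}
For every $\eps>0$,
\[
\cC(R,S)\ll R^{D+\eps}+R^{D+2\tau}\sum_{x\in X(\Q)}|x|^{-3\tau}\,t(x)^{\tau(N+1)}.
\]
\end{prop}

The matrices that are not special are handled by two counting lemmas.

\begin{lemma}\label{lem_matrices}
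Let $1\leq j\leq N$, $0\leq i\leq\tau$ and $R_1,R_2\geq1$. Consider the pairs of a matrix $F\in M_{N\times\kappa}$ of rank $j$ and a matrix $Z\in M_{\kappa\times\tau}$ of rank $i$ such that $|F|\leq R_1$, $|Z|\leq R_2$ and $FZ=0$. For every $\eps>0$, their number is
\[
\ll R_1^{j(\kappa-i+\eps)}R_2^{i(\kappa-j+\eps)}.
\]
\end{lemma}

\begin{proof}
The row space $U$ of $F$ is orthogonal to the column space $U'$ of $Z$. By \eqref{eq_count}, the number of pairs $(F,Z)$ with given $U$ and $U'$ is
\[
\ll\left(\frac{R_1^j}{H(U)}\right)^{N}\left(\frac{R_2^i}{H(U')}\right)^{\tau},
\]
and both fractions are $\gg1$ if there is any such pair. Since $N<\tau$ and $\kappa=2\tau$, we have $N\leq\kappa-i$, $\tau\leq\kappa-j$ and $i+j<\kappa$. We may therefore increase the two exponents to $\kappa-i+\eps$ and $\kappa-j+\eps$. Now sum over $U$ and $U'$ with Theorem \ref{thm_flags}.
\end{proof}

\begin{lemma}\label{lem_dependent}
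Consider the quadruples $(A,Y,A',Y')$ of integral matrices of norm at most $R$ such that $A$ and $A'$ are linearly dependent and $AY'=A'Y$. For every $\eps>0$, their number is $\ll R^{2\kappa\tau+\eps}$.
\end{lemma}

\begin{proof}
There are $\ll R^{2\kappa\tau}$ quadruples with $A=A'=0$. For the others, write $A=\lambda F$ and $A'=\mu F$ with coprime integers $\lambda,\mu$ and a non-zero integral matrix $F$. Put $h=\max\{|\lambda|,|\mu|\}$, so that $1\leq|F|\leq R/h$. There are $\ll h$ pairs $(\lambda,\mu)$ for each $h$.

The equation becomes $FZ=0$ with $Z=\lambda Y'-\mu Y$, and $|Z|\leq2hR$. Each value of $Z$ comes from $\ll(R/h)^{\kappa\tau}$ pairs $(Y,Y')$, because two solutions differ in each entry by a multiple of $(\lambda,\mu)$. By Lemma \ref{lem_matrices}, applied with a small $\delta>0$, the number of quadruples is
\[
\ll\sum_{j=1}^N\sum_{i=0}^\tau\sum_{h\leq R}h\,(R/h)^{\kappa\tau}\,(R/h)^{j(\kappa-i+\delta)}\,(hR)^{i(\kappa-j+\delta)}.
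\]
The exponent of $h$ is $1+\kappa(i-j-\tau)+O(\delta)\leq1-\kappa+O(\delta)$, so the sum over $h$ is bounded. The exponent of $R$ is $\kappa\tau+\kappa(i+j)-2ij+O(\delta)$. Finally,
\[
\kappa(i+j)-2ij=2\tau i+2j(\tau-i)\leq2\tau^2=\kappa\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
By Lemmas \ref{lem_nu}(ii), \ref{lem_centraliser}(ii) and \ref{lem_dependent}, the terms of $\cC(R,S)$ in which $A$ is not special contribute
\[
\ll R^{2n-m}R^{2\kappa\tau+\eps}=R^{D+\eps}.
\]
Now fix $x\in X(\Q)$, and write $t=t(x)$ and $\rho=\kappa(N-1)+\tau$. There are $\ll(tR/|x|)^\kappa$ non-zero vectors $\xi$ for which $A=x\xi^T$ occurs, and each of them has $|A|\leq tR$. By Lemmas \ref{lem_nu}(i) and \ref{lem_covol}, these terms contribute
\[
\ll\left(\frac{tR}{|x|}\right)^{\kappa}R^{\kappa\tau}\,R^{2(n-\rho)}\,|x|^{-\tau}\,(tR^2)^{\tau(N-1)}=R^{D+2\tau}|x|^{-3\tau}t^{\tau(N+1)}.
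\]
The last equality uses $\kappa=2\tau$ and
\begin{equation}\label{eq_exponent}
\kappa+\kappa\tau+2(n-\rho)+\kappa(N-1)=D+2\tau.
\end{equation}
Summing over $x$ completes the proof.
\end{proof}

\section{Lower Bound}\label{sec_lower}

We keep the notation of Section \ref{sec_upper}.

\subsection{Proof of the Lower Bound}

\begin{prop}\label{prop_lower}
We have $\cC(R,S)\gg R^D$. If $x\in X(\Q)$ satisfies $t(x)=1$ and $|x|\leq R$, then also
\[
\cC(R,S)\gg R^{D+2\tau}|x|^{-3\tau},
\]
with a constant that does not depend on $x$.
\end{prop}

\begin{proof}
If $v=(0,Y)$, then $L_v$ has rank at most $N\tau$. Its covolume is $\gg1$, as it is a subgroup of a fixed lattice. By Lemma \ref{lem_nu}(i), these terms contribute $\gg R^{\kappa\tau}R^{2n-2N\tau}=R^D$.

For the second claim, consider the $\gg(R/|x|)^\kappa$ vectors $\xi$ with $R/2\leq|x||\xi|\leq R$. Since $t(x)=1$, all the matrices $A=x\xi^T$ occur in $\cC(R,S)$. For each of them and each $Y$ with $|Y|\leq R$, Lemma \ref{lem_covol} gives $\covol(L_v)\gg|x|^{-\tau}R^{\kappa(N-1)}$. The claim follows from Lemma \ref{lem_nu}(i) and \eqref{eq_exponent}.
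\end{proof}

\subsection{Connection With the Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm_variety}]
After clearing denominators, the equations of $X$ are given by integral symmetric bilinear forms. The integer $D$ and a presentation of $G_X$ can be computed from Definition \ref{df_GX}.

Take $p=0$, so that $t(x)=1$ for all $x$. By \eqref{eq_CG} we have $\CG_{G_X}(r)\approx\cC(r,r)$. If $X(\Q)$ is empty, Propositions \ref{prop_upper} and \ref{prop_lower} give $r^D\ll\cC(r,r)\ll r^{D+\eps}$. Otherwise, Proposition \ref{prop_lower} applied to one fixed point gives $\cC(r,r)\gg r^{D+2\tau}$. Proposition \ref{prop_upper} gives the matching upper bound, because $3\tau>N$ and so $\sum_{0\neq x\in\Z^N}|x|^{-3\tau}$ converges.
\end{proof}

\section{Comparison of Lattices in One Lie Group}\label{sec_forms}

\begin{ex}
The two quadratic forms in Example \ref{ex_small} are equivalent over $\R$. If $P\in\mathrm{GL}(2,\R)$ realises this equivalence, then $(A,Y)\mapsto(PA,Y)$ induces an isomorphism between the real Lie algebras. We obtain two quasi-isometric groups of Hirsch length $72$ whose conjugacy growth has degree $90$ and $96$ respectively.
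\end{ex}

To control the finite quotients as well, we need equations that are equivalent over every $\Z_p$. We obtain them from rings of integers.

\begin{df}
Let $E$ be a product of number fields, of total degree $N$, and let $\cO\cong\Z^N$ be its maximal order. We let $X_E\subset\mathbb{P}^{N-1}$ be defined by the symmetric bilinear forms
\[
b_{e,f}(x,x')=\Tr(ex)\Tr(fx')+\Tr(fx)\Tr(ex')-2\Tr(efxx')
\]
on $\cO$, where $e$ and $f$ run over a basis of $\cO$.
\end{df}

\begin{lemma}\label{lem_etale}
The variety $X_E$ has a rational point if and only if $\Q$ is a factor of $E$.
\end{lemma}

\begin{proof}
The expression $b_{e,f}$ is bilinear in $(e,f)$. Over $\C$ we may therefore let $e$ and $f$ run over the primitive idempotents $e_i$ of $E\otimes\C\cong\C^N$. We have $b_{e_i,e_i}(x,x)=0$, and $b_{e_i,e_j}(x,x)=2x_ix_j$ for $i\neq j$. So $X_E(\C)$ consists of the $N$ lines $\C e_i$. The Galois group permutes them as it permutes the homomorphisms $E\to\C$. A fixed homomorphism is the same thing as a factor $\Q$.
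\end{proof}

The two algebras in the next proof underlie the classical failure of the Hasse principle for the polynomial $(T^2-13)(T^2-17)(T^2-221)$.

\begin{proof}[Proof of Theorem \ref{thm_qi}]
Let $F=\Q(\sqrt{13},\sqrt{17})$ and put
\[
E_1=\Q\times\Q\times F,\qquad E_2=\Q(\sqrt{13})\times\Q(\sqrt{17})\times\Q(\sqrt{221}).
\]
Both algebras are totally real of degree $6$. Each non-trivial element of $\mathrm{Gal}(F/\Q)$ acts on the six homomorphisms $E_i\to\C$ as an involution with exactly two fixed points, for $i=1$ as well as for $i=2$. The two actions are thus isomorphic on every cyclic subgroup.

All decomposition groups of $F/\Q$ are cyclic. Indeed, only $13$ and $17$ ramify, and each of these primes is a square modulo the other. It follows that $E_1\otimes\Q_p\cong E_2\otimes\Q_p$ for every prime $p$. Passing to maximal orders, we get isomorphisms of $\Lambda$-algebras
\[
\cO_1\otimes\Lambda\cong\cO_2\otimes\Lambda\qquad\text{for }\Lambda=\R\text{ and for every }\Lambda=\Z_p.
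\]

Choose $\tau\geq\max\{7,d/2\}$ and put $G_i=G_{X_{E_i}}$. The forms $b_{e,f}$ together make up one bilinear map $\cO\times\cO\to\mathrm{Hom}(\cO\otimes\cO,\Z)$, which is defined purely in terms of the ring structure. Hence the map $\varphi$ of Definition \ref{df_GX} is also defined in terms of the ring structure, on $\cO^\kappa\oplus M_{\kappa\times\tau}$. Forming the group generated by its values commutes with tensoring by $\Lambda$. So the two maps $\varphi$ differ by a change of bases over $\R$ and over every $\Z_p$.

Consequently, $G_1$ and $G_2$ are lattices in the same Lie group and have the same value of $D$. By Lemma \ref{lem_profinite}, their profinite completions are isomorphic. By Lemma \ref{lem_etale} and Theorem \ref{thm_variety}, their degrees are $D+2\tau$ and $D$.
\end{proof}

\section{Four-Step Nilpotent Groups With Non-Integral Degree}\label{sec_four}

This section proves Theorem \ref{thm_frac} in three steps.
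\begin{enumerate}
\item We find a curve $X$ for which $\cC(r^2,r)$ grows like a fractional power of $r$.
\item We realise this sum as the conjugacy growth of a distorted normal subgroup.
\item We turn that relative growth into the conjugacy growth of a larger group.
\end{enumerate}

Fix $e\geq2$, and put $N=2e+2$ and $p=2$. Let $f(u,w)=u^2-2w^2$, and let $X\subset\mathbb{P}^{N-1}$ be the rational normal curve with parametrisation
\[
x(u,w)=\big(f^eu,\ f^ew,\ u^{2e-1}w^2,\ u^{2e-2}w^3,\ \dots,\ w^{2e+1}\big).
\]
It is cut out by quadrics. The coordinates form a $\Z$-basis of the binary forms of degree $2e+1$. The points of $X(\Q)$ are therefore represented by the primitive vectors $x(u,w)$ with $u$ and $w$ coprime.

\begin{lemma}\label{lem_pell}
For this curve and any $\tau>N$, we have $\cC(r^2,r)\asymp r^{2D+\tau-3\tau/(2e)}$ for large $r$.
\end{lemma}

\begin{proof}
Write $y=|(u,w)|$, $y_0=r^{1/(2e)}$ and $s=3\tau(2e+1)$. Then $|x|\asymp y^{2e+1}$ and $|x^\flat|=|f|^ey$. With $R=r^2$ and $S=r$, we obtain
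\[
|x|^{-3\tau}\asymp y^{-s},\qquad t(x)\asymp\min\left\{1,\frac{y}{y_0\sqrt{|f|}}\right\}^{2e}.
\]
The exponent in the statement is that of $R^{D+2\tau}y_0^{-s}$. It exceeds $2D$, because $e\geq2$.

The powers of $1+\sqrt2$ give coprime solutions of $|f|=1$ whose norms grow geometrically. So there is one with $y\asymp y_0$ and $|x|\geq r|x^\flat|$, that is, with $t(x)=1$. It satisfies $|x|\asymp r^{1+1/(2e)}$, so $|x|\leq R$ for large $r$. Proposition \ref{prop_lower} now gives the lower bound.

For the upper bound, let $T,\Delta\geq1$. We claim that there are $\ll\Delta$ integral pairs with $T\leq y<2T$ and $|f|<2\Delta$. In the coordinates $u\pm\sqrt2w$, these pairs lie in two axis-parallel rectangles with sides $\ll T$ and $\ll\Delta/T$. An axis-parallel rectangle of area less than $1$ contains at most one integral pair, since $|f|\geq1$ on the difference of two distinct pairs. This proves the claim.

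Let $T$ and $\Delta$ run over the powers of $2$. Then
\[
\sum_{x\in X(\Q)}|x|^{-3\tau}t(x)^{\tau(N+1)}\ll\sum_{\Delta}\sum_T\Delta\,T^{-s}\min\left\{1,\frac{T}{y_0\sqrt\Delta}\right\}^{2e\tau(2e+3)}.
\]
Since $2e\tau(2e+3)>s$, the inner sum is $\ll\Delta(y_0\sqrt\Delta)^{-s}$. Since $s>2$, the total is $\ll y_0^{-s}$. Proposition \ref{prop_upper}, with $\eps$ small, completes the proof.
\end{proof}

For the second step we use a group of polynomial sequences, a construction that goes back to Lazard and Leibman, see \cite{leibman}.

\begin{lemma}\label{lem_distort}
Let $G_\varphi$ be as in \eqref{eq_law}, with $n\geq1$, and let $\Z^m=V_1\oplus V_2$. There is a finitely generated torsion-free four-step nilpotent group $P$ with a normal subgroup $H$ such that $P/H$ is free abelian and
\[
\CG_{H,P}(r)\approx r^{6n}\sum_{v_1\in V_1,\ |v_1|\leq r}\ \ \sum_{v_2\in V_2,\ |v_2|\leq r^2}\nu(v_1+v_2,r^2).
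\]
\end{lemma}

\begin{proof}
Let $s$ be a variable. Let $P_0$ be the set of pairs $(v,z)$ with $v\in\Z^m+sV_2$ and $z=z_0+z_1s+z_2s^2+z_3s^3$, where $z_i\in\Z^n$. We multiply such pairs by \eqref{eq_law}, extending $\beta$ bilinearly over $\Z[s]$. The substitution $s\mapsto s+1$ is an automorphism $\sigma$ of $P_0$, and we put $P=P_0\rtimes\langle\sigma\rangle$. The subgroups
\[
P\ \supset\ \{v\in V_2,\ \deg z\leq2\}\ \supset\ \{v=0,\ \deg z\leq1\}\ \supset\ \{v=0,\ \deg z\leq 0\}\ \supset\ 1
\]
form a central series, where the last four lie in $P_0$. Since $(\sigma-1)^3s^3\neq0$, the step is exactly four.

Let $H\leq P_0$ consist of the pairs with $v$ constant. It is the kernel of the homomorphism from $P$ onto $V_2\times\Z$ that records the coefficient of $s$ in $v$ and the exponent of $\sigma$. Moreover, $H\cong G_\varphi\times\Z^{3n}$, where the second factor is given by $z_1,z_2,z_3$. The formula for $\CG_{H,P}$ thus follows once we know that, up to multiplying $r$ by a constant, $H\cap B_P(r)$ is the set given by
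\begin{equation}\label{eq_box}
|v_1|\leq r,\qquad |v_2|\leq r^2,\qquad |z_i|\leq r^{4-i}\quad(0\leq i\leq3).
\end{equation}

An element of $H\cap B_P(r)$ is a product of at most $r$ generators of $P_0$ or their inverses, each with $s$ replaced by $s+a$ for some $|a|\leq r$. Its first component is a sum of at most $r$ shifted polynomials of degree at most $1$, whose $V_1$-parts are constant. Its second component is a sum of at most $r$ shifted polynomials of degree at most $3$ and at most $r^2$ values of $\beta$ on pairs of shifted first components. This gives \eqref{eq_box} up to constants.

For the converse, we use that an integer of size $\ll r^k$ is a sum of boundedly many products of $k$ integers of size at most $r$. Let $b$ be a basis vector of $V_2$. The commutator of $\sigma^a$ and $(sb,0)^{a'}$ lies in $H$ and has first component $\pm aa'b$. Hence every first component allowed by \eqref{eq_box} is attained by an element of $H$ of norm $\ll r$. By the previous paragraph, the second component of that element satisfies \eqref{eq_box} up to constants. It remains to treat the elements $(0,z)$.

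Let $c$ be a basis vector of $\Z^n$. The iterated commutator of $(0,a_0s^3c)$ with $\sigma^{a_1},\dots,\sigma^{a_{3-i}}$ is a polynomial of degree at most $i$, whose coefficient of $s^i$ is $\pm(3!/i!)\,a_0\cdots a_{3-i}\,c$. With boundedly many such commutators and generators we can clear $z_3,z_2,z_1,z_0$ in turn, each at a cost $\ll r$. At every stage the lower coefficients still satisfy \eqref{eq_box} up to constants, again by the first half of the argument.
\end{proof}

\begin{lemma}\label{lem_amplify}
Let $P$ be a finitely generated torsion-free nilpotent group of step at least two. Let $\pi:P\to\Z^k$ be a surjective homomorphism with kernel $H$, where $k\geq1$. Then there are an integer $d_0$ and a finitely generated torsion-free nilpotent group $G$ of the same step as $P$ such that $\CG_G(r)\approx r^{d_0}\CG_{H,P}(r)$.
\end{lemma}

\begin{proof}
Choose an integer $C$ with $\#B_P(r)\ll r^C$, and put $K=C+k$. Let $g\in P$ act on $M=\Z^K\oplus(\Z^K\otimes\Z^k)$ by
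\[
g\cdot(a,b)=(a,\ b+a\otimes\pi(g)),
\]
and let $G=M\rtimes P$. This group is torsion-free and has the same step as $P$. The commutator of $(a,0)$ and $g$ is $(0,\pm a\otimes\pi(g))$. Up to multiplying $r$ by a constant, $B_G(r)$ is therefore the set of triples $(a,b,g)$ with $|a|\leq r$, $|b|\leq r^2$ and $g\in B_P(r)$. It has $\ll r^{K+2Kk+C}$ elements. We split the classes that meet it into three types.

Suppose first that $\pi(g)\neq0$. Conjugation by the elements $(a',0)$ with $|a'|\leq r$ produces $\gg r^K$ distinct elements of norm $\ll r$. So there are $\ll r^{2Kk+C}$ classes of this type.

Suppose next that $g\in H$ and $a=0$. There are $\ll r^{2Kk+C}$ such elements in the ball.

Finally, let $g\in H$ and $a\neq0$. Such an element commutes with $M$, and conjugation by $g'\in P$ sends it to $(a,\,b+a\otimes\pi(g'),\,g'gg'^{-1})$. For fixed $a$, the conjugacy classes of this type correspond to the orbits of $P/H\cong\Z^k$ on pairs $(b,[g])$, where $[g]$ is a conjugacy class of $H$. This action is free, because $a\neq0$. Let $\Omega(r)$ be the set of pairs for which $|b|\leq r^2$ and $[g]$ meets $B_P(r)$. Then $\#\Omega(r)\asymp r^{2Kk}\CG_{H,P}(r)$.

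If $|a|\leq r$, an orbit meeting $\Omega(r)$ has $\gg r^k$ points in $\Omega(C'r)$, for a suitable constant $C'$. If $r/2\leq|a|\leq r$, an orbit has $\ll r^k$ points in $\Omega(r)$, since $|a\otimes q|\leq2r^2$ forces $|q|\leq4r$. Summing over $a$, the number of classes of the third type is
\[
\approx r^{K+2Kk-k}\CG_{H,P}(r)=r^{2Kk+C}\CG_{H,P}(r).
\]
This absorbs the first two types, so $d_0=2Kk+C$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frac}]
Write $\alpha=a/b$ with $b\geq1$. Take $e=3b$, and choose $\tau>2e+2$ with $\tau\equiv-2a \pmod{2b}$. Then
\[
-\frac{3\tau}{2e}=-\frac{\tau}{2b}\equiv\alpha\pmod 1.
\]
Let $X$ be the curve of Lemma \ref{lem_pell}. Apply Lemma \ref{lem_distort} to $G_X$, with $V_1$ given by the first two rows of $A$ and $V_2$ by all remaining entries of $A$ and $Y$. This gives $\CG_{H,P}(r)\approx r^{6n}\cC(r^2,r)$.

By Lemmas \ref{lem_pell} and \ref{lem_amplify}, there is a torsion-free four-step nilpotent group $G$ with $\CG_G(r)\approx r^{d_1+\alpha}$ for some integer $d_1$. For every $d\geq d_1$, the group $G\times\Z^{d-d_1}$ has conjugacy growth $r^{d+\alpha}$.
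\end{proof}

\begin{rem}
Multiplying by copies of the Heisenberg group gives the growth types $r^{d+\alpha}(\log r)^c$ for every integer $c\geq0$ and all large $d$. Our examples leave open whether the degree is an integer in steps two and three, and whether it is always rational.
\end{rem}

\begin{thebibliography}{99}

\bibitem{babenko}
I.~K. Babenko.
Closed geodesics, asymptotic volume, and characteristics of group growth.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 52:675--711, 1988.

\bibitem{bass}
H.~Bass.
The degree of polynomial growth of finitely generated nilpotent groups.
\emph{Proc. London Math. Soc. (3)}, 25:603--614, 1972.

\bibitem{bc}
E.~Breuillard and Y.~de Cornulier.
On conjugacy growth for solvable groups.
\emph{Illinois J. Math.}, 54:389--395, 2010.

\bibitem{bclm}
E.~Breuillard, Y.~de Cornulier, A.~Lubotzky and C.~Meiri.
On conjugacy growth of linear groups.
\emph{Math. Proc. Cambridge Philos. Soc.}, 154:261--277, 2013.

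\bibitem{dm}
J.~Der\'e and J.~Matthys.
Residual finiteness growth in two-step nilpotent groups.
arXiv preprint, May 2025.

\bibitem{dv}
J.~Der\'e and K.~Vandermeersch.
Conjugator length in nilpotent groups.
arXiv:2609.14190, 2026.

\bibitem{evetts}
A.~Evetts.
Conjugacy growth in the higher Heisenberg groups.
\emph{Glasg. Math. J.}, 65:S148--S169, 2023.

\bibitem{fmt}
J.~Franke, Yu.~I. Manin and Y.~Tschinkel.
Rational points of bounded height on Fano varieties.
\emph{Invent. Math.}, 95:421--435, 1989.

\bibitem{gs}
V.~Guba and M.~Sapir.
On the conjugacy growth functions of groups.
\emph{Illinois J. Math.}, 54:301--313, 2010.

\bibitem{guivarch}
Y.~Guivarc'h.
Croissance polynomiale et p\'eriodes des fonctions harmoniques.
\emph{Bull. Soc. Math. France}, 101:333--379, 1973.

\bibitem{ho}
M.~Hull and D.~Osin.
Conjugacy growth of finitely generated groups.
\emph{Adv. Math.}, 235:361--389, 2013.

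\bibitem{leibman}
A.~Leibman.
Polynomial sequences in groups.
\emph{J. Algebra}, 201:189--206, 1998.

\bibitem{schmidt}
W.~M. Schmidt.
Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height.
\emph{Duke Math. J.}, 35:327--339, 1968.

\bibitem{vandeputte}
L.~Vandeputte.
Irrationality of the conjugacy growth on Heisenberg groups.
arXiv:2610.37334, 2026.

\end{thebibliography}
\end{document}
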